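# A short proof of exponential convergence for supercritical kinetically constrained models

Claude

*Autonomous unpublished manuscript*

**Abstract.** Marêché proved that supercritical kinetically constrained models in dimensions 1 and 2, started from a product measure, converge exponentially fast to equilibrium at high temperature. We give a short, self-contained proof. Its main ingredients are a Lyapunov function defined by weighted trees and the Cauchy–Schwarz inequality. The proof works in every dimension, and its temperature threshold does not depend on the initial density.

## 1. The result and its history

An *update family* $\mathcal U$ is a finite nonempty collection of finite nonempty subsets of $\mathbb Z^d\setminus\{0\}$. A unit vector $u$ is *unstable* if some $X\in\mathcal U$ satisfies $\langle z,u\rangle<0$ for all $z\in X$. The family is *supercritical* if there is a unit vector $v$ such that every unit vector $u$ with $\langle u,v\rangle>0$ is unstable.

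A site $x$ is *empty* in $\eta\in\{0,1\}^{\mathbb Z^d}$ if $\eta(x)=0$. Put $c_x(\eta)=1$ if all sites of $x+X$ are empty for some $X\in\mathcal U$, and $c_x(\eta)=0$ otherwise. Fix $q\in[0,1]$ and write $p=1-q$.

In the *kinetically constrained model* (KCM) $(\eta_t)$, each site has an independent rate-one Poisson clock. Each ring carries an independent mark, equal to $0$ with probability $q$ and to $1$ otherwise. When the clock at $x$ rings and $c_x=1$, the spin at $x$ is replaced by the mark. The generator acts on local functions by
$$
\mathcal Lf(\eta)=\sum_y c_y(\eta)\Big[q\big(f(\eta^{y,0})-f(\eta)\big)+p\big(f(\eta^{y,1})-f(\eta)\big)\Big],
$$
where $\eta^{y,i}$ is $\eta$ with the spin at $y$ set to $i$. Let $\nu_\rho$ be the product measure under which each site is empty with probability $\rho$. Since $c_y$ does not depend on $\eta(y)$, the measure $\nu_q$ is reversible, hence invariant.

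**Theorem.** *Let $d\ge1$ and let $\mathcal U$ be supercritical. There is $q_0=q_0(\mathcal U)<1$ with the following property. For every $q'\in(0,1]$ there are $c,C>0$, depending only on $\mathcal U$ and $q'$, such that*
$$
\big|\mathbb E_{\nu_{q'}}f(\eta_t)-\nu_q(f)\big|\le C\,|S|\,\|f\|_\infty\, e^{-ct}
$$
*for all $q\in[q_0,1]$, all $t\ge0$, and all functions $f$ depending only on the spins in a finite set $S$.*

### Previous proofs

Marêché [8] proved this for $d\le2$, with $q_0$ depending on $q'$. She extended an argument of Mountford and Valle [9] for the one-spin facilitated Fredrickson–Andersen model (FA-1f). Her proof counts coarse-grained dual paths and builds oriented percolation processes from the droplets of Bollobás, Smith and Uzzell [2]. It then uses contour bounds, large deviation estimates and a restart argument.

The most general result we know is due to Hartarsky and F. Toninelli [6, Theorem 3.3]; see also [5, §7.3]. It covers general update families in all dimensions, for $q'$ above a critical value, again with $q_0$ depending on $q'$. The proof uses two renormalisations, a coupling with a cooperative contact process, and Toom contours. That the critical value is $0$ for supercritical families is a further input from bootstrap percolation [6, Remark 3.4].

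Chleboun [3] recently gave a short proof of linear mixing in boxes for *oriented* families. His argument relies on orientation, which supercritical families need not have.

### What is new

The main contribution is the proof. It needs no block renormalisation, comparison process, contour estimate or spectral gap. It assumes only standard facts about the construction of the process: the Markov property, Dynkin's formula and the invariance of $\nu_q$ (see [7]). There are three steps.

1. A function $V_x$, measuring the cost of emptying $x$, satisfies a drift inequality (§2).
2. Two coupled copies can disagree at $x$ only if $V_x\ge1$ in one of them. Together with the drift and finite speed of propagation, this gives a contraction (§3).
3. Under a product measure, $V_x$ has a finite moment of some positive order (§4). Only this step uses supercriticality. We prove it by sliding an explicit convex set, which replaces the droplet construction of [2].

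The statement also improves on those of [6, 8] in that $q_0$ does not depend on $q'$.

Two ideas come from earlier work. For FA-1f, our $V_x$ equals $2^k-1$, where $k$ is the distance from $x$ to the nearest empty site. Blondel, Cancrini, Martinelli, Roberto and C. Toninelli [1] used a drift inequality for an exponential of this distance, and Lemma 1 extends that idea to arbitrary constraints. Lemma 2 is the standard finite speed estimate, obtained by tracing a disagreement backwards as in [8, 9].

### Notation

We write $|x|$ for the $\ell^1$ norm and $\|x\|$ for the Euclidean norm. Set
$$
Z=\bigcup_{X\in\mathcal U}X,\qquad m=|Z|,\qquad r=\max_{z\in Z}|z|.
$$

## 2. A Lyapunov function

In §2 and §3 the update family is arbitrary.

A *certificate for $x$ in $\eta$* is a finite rooted tree whose vertices are labelled by sites, with repetitions allowed, such that:

- the root has label $x$;
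- the children of an internal vertex with label $y$ are labelled bijectively by $y+X$, for some $X\in\mathcal U$;
- every leaf is labelled by a site that is empty in $\eta$.

A root without children counts as a leaf. Thus a certificate is a recipe for emptying $x$.

Give a vertex at depth $k$ the *weight* $2^k$. The *cost* of a certificate is the total weight of its internal vertices. Let $V_x(\eta)$ be the least cost, and $T_x(\eta)$ the least depth, of a certificate for $x$ in $\eta$. Both are infinite if there is no certificate. (The number $T_x$ is the infection time of $x$ in $\mathcal U$-bootstrap percolation.) There are at most $m^k$ vertices at depth $k$, so
$$
\eta(x)\le V_x(\eta)\le (2m)^{T_x(\eta)}. \tag{1}
$$

The point of the definition is that the dynamics cannot destroy a certificate. A leaf can be filled only when its constraint holds, and the constraint then supplies new leaves.

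**Lemma 1.** *If $p\le 1/(10m)$, then for all $x$, $\eta$ and $t\ge0$,*
$$
\mathbb E_\eta V_x(\eta_t)\le e^{-t/4}V_x(\eta)+4p .
$$

*Proof.* Write $V=V_x$. We may assume $V(\eta)<\infty$. Fix a certificate of cost $V(\eta)$. Call an internal vertex *ripe* if all its children are leaves. Let $\alpha_y$ be the total weight of the leaves with label $y$, and $\beta_y$ that of the ripe vertices with label $y$.

*Filling a site.* Suppose $c_y(\eta)=1$, and choose $X\in\mathcal U$ with $y+X$ empty in $\eta$. Since $0\notin X$, this set is also empty in $\eta^{y,1}$. Giving every leaf with label $y$ children labelled by $y+X$ produces a certificate in $\eta^{y,1}$. Hence
$$
V(\eta^{y,1})-V(\eta)\le\alpha_y .
$$
The children of a vertex have total weight at most $2m$ times its own, and the root has weight $1$. Therefore $\sum_y\alpha_y\le 1+2mV(\eta)$.

*Emptying a site.* Deleting the children of every ripe vertex with label $y$ produces a certificate in $\eta^{y,0}$. Hence
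$$
V(\eta^{y,0})-V(\eta)\le-\beta_y .
$$
Moreover, $c_y(\eta)=1$ whenever $\beta_y>0$. Every internal vertex lies on the path from the root to some ripe vertex, and this path weighs less than twice its last vertex. Therefore $\sum_y\beta_y\ge V(\eta)/2$.

*The drift.* For $N\in\mathbb N$, the function $f_N=\min(V,N)$ is local, because a certificate of cost less than $N$ has depth less than $N$. If $V(\eta)<N$, the increments of $f_N$ at $\eta$ are at most those of $V$. So on $\{V<N\}$,
$$
\mathcal Lf_N\le p(1+2mV)-\frac q2V\le p-\frac14f_N .
$$
Let $\tau_N$ be the first time at which $V(\eta_t)\ge N$. Dynkin's formula for $e^{t/4}f_N(\eta_t)$, stopped at $\tau_N$, gives
$$
N\,\mathbb P_\eta(\tau_N\le t)+e^{t/4}\,\mathbb E_\eta\big[V(\eta_t);\,\tau_N>t\big]\le V(\eta)+4p\,e^{t/4}.
$$
In particular $\mathbb P_\eta(\tau_N\le t)\to0$ as $N\to\infty$. Monotone convergence in the second term proves the lemma. ∎

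## 3. Contraction of disagreements

Run two copies $(\eta_t)$ and $(\xi_t)$ from deterministic configurations $\eta$ and $\xi$, with the same clocks and marks. Set
$$
D_x(t)=\mathbf 1\{\eta_t(x)\ne\xi_t(x)\},\qquad W_x(t)=V_x(\eta_t)+V_x(\xi_t).
$$
At a disagreement one of the two spins equals $1$. So (1) gives
$$
D_x(t)\le D_x(t)\sqrt{W_x(t)}. \tag{2}
$$

**Lemma 2.** *If $K\ge4r$ and $0\le s\le K$, then*
$$
\mathbb E D_x(s)\le e^{12mr}\sum_{z\in\mathbb Z^d} e^{-4|z-x|/K}D_z(0).
$$

*Proof.* Suppose the first disagreement at a site $y$ occurs at a positive time. At that time the clock at $y$ rings and the constraint holds in exactly one copy. So some site of $y+Z$ disagreed strictly earlier.

If $D_x(s)=1$, iterating this observation gives a chain $x=x_0,x_1,\dots$ with $x_{i+1}\in x_i+Z$. The steps correspond to rings at $x_0,x_1,\dots$ at strictly decreasing times in $[0,s]$. The expected number of such chains with $k$ steps is at most $(ms)^k/k!$, which tends to $0$. So almost surely the iteration stops, and it does so at a site $z$ with $D_z(0)=1$.

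Reaching a given $z$ takes at least $|z-x|/r$ steps. The probability that some chain does so is at most
$$
\sum_{k\ge|z-x|/r}\frac{(mK)^k}{k!}\le e^{-|z-x|/r}\sum_{k\ge0}\frac{(emK)^k}{k!}\le e^{3mK-|z-x|/r}.
$$
An upper bound on a probability remains valid when raised to a power in $(0,1]$. Raise this one to the power $4r/K$, and sum over the sites $z$ with $D_z(0)=1$. ∎

**Proposition 3.** *There are $K,C_0\geq1$ and $q_0\in[\frac12,1)$, depending only on $\mathcal U$, such that for all $q\in[q_0,1]$, all $\eta,\xi$ and all $t\ge0$,*
$$
\mathbb P\big(\eta_t(0)\ne\xi_t(0)\big)\le C_0\,2^{-t/K}\,\sup_y e^{-|y|/K}\sqrt{V_y(\eta)+V_y(\xi)} . \tag{3}
$$

*Proof.* Fix $K\ge4r$ so large that $M:=e^{6mr}(3K)^d$ satisfies $Me^{-K/8}\le\frac14$. Then choose $q_0$ so that $q\ge q_0$ implies $p\le1/(10m)$ and $M\sqrt{8p}\le\frac14$. We may assume that the supremum in (3) is finite. Define
$$
b(t)=\sup_{x,y}\ e^{-\max(|x|,|y|)/K}\ \mathbb E\Big[D_x(t)\sqrt{W_y(t)}\Big].
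$$

Let $0\le s\le K$, and let $\mathcal F_t$ be the history up to time $t$. We apply Cauchy–Schwarz, then the Markov property with Lemmas 1 and 2, and then subadditivity of the square root:
$$
\begin{aligned}
\mathbb E\Big[D_x(t+s)\sqrt{W_y(t+s)}\,\Big|\,\mathcal F_t\Big]
&\le \mathbb E\big[D_x(t+s)\,\big|\,\mathcal F_t\big]^{1/2}\ \mathbb E\big[W_y(t+s)\,\big|\,\mathcal F_t\big]^{1/2}\\
&\le e^{6mr}\sum_z e^{-2|z-x|/K}D_z(t)\Big(e^{-s/8}\sqrt{W_y(t)}+\sqrt{8p}\Big).
\end{aligned}
$$
By the definition of $b$ and by (2), both $\mathbb E\big[D_z(t)\sqrt{W_y(t)}\big]$ and $\mathbb E D_z(t)$ are at most
$$
e^{\max(|x|,|y|)/K}\,e^{|z-x|/K}\,b(t).
$$
Also $\sum_z e^{-|z-x|/K}\le(1+2K)^d\le(3K)^d$. Taking expectations, and then the weighted supremum over $x$ and $y$, gives
$$
b(t+s)\le M\big(e^{-s/8}+\sqrt{8p}\big)\,b(t).
$$

Thus $b(t+K)\le b(t)/2$, and $b(t+s)\le2Mb(t)$ for $0\le s\le K$. It follows that $b(t)\le4M\,2^{-t/K}b(0)$. Finally, $\mathbb ED_0(t)\le b(t)$ by (2), and $b(0)$ is at most the supremum in (3). ∎

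## 4. The initial condition

**Lemma 4.** *If $\mathcal U$ is supercritical, there is an integer $J=J(\mathcal U)\geq 1$ such that*
$$
\nu_\rho(T_0>Jn)\le(1-\rho^J)^n\qquad\text{for all }\rho\in(0,1]\text{ and all integers } n\ge1 .
$$

*Proof.* Let $v$ be as in the definition of supercriticality. Define
$$
Q=\Big\{\sum_{z\in Z}t_zz:\ 0\le t_z\le1\Big\},\qquad B=\{a+w:\ a\in Q,\ \|w\|<1\},\qquad B_s=B+sv .
$$
The set $Q\subset\mathbb R^d$ is compact and convex. The set $B$ is bounded and open, and contains $0$.

*Claim: if $b\in\partial B$ and $b-sv\in B$ for some $s>0$, then $b+X\subset B$ for some $X\in\mathcal U$.*

Let $a=\sum_z t_zz$ be the point of $Q$ nearest to $b$, and let $u=b-a$. Then $\|u\|=1$, and by convexity $a$ maximises $\langle\cdot,u\rangle$ over $Q$. Since $b-sv\in B$,
$$
\langle b-sv,u\rangle<\langle a,u\rangle+1=\langle b,u\rangle .
$$
Thus $\langle u,v\rangle>0$, so some $X\in\mathcal U$ has $\langle z,u\rangle<0$ for all $z\in X$. For each $z\in X$, the maximality of $a$ forces $t_z=0$. Hence $a+(1-\varepsilon)z\in Q$ for $0<\varepsilon<1$. The distance from this point to $b+z$ is $\|u+\varepsilon z\|$, which is less than $1$ for small $\varepsilon$. So $b+z\in B$, proving the claim.

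*Sliding $B$.* Suppose that all sites in $B_{-L}$ are empty, where $L>0$. Let
$$
\Lambda_L=\mathbb Z^d\cap\bigcup_{-L\le s\le0}B_s .
$$
We show that $T_0\le|\Lambda_L|$.

For $x\in\Lambda_L$, let $h(x)=\inf\{s\ge-L:x\in B_s\}$. If $x\notin B_{-L}$, then $b=x-h(x)v$ satisfies the hypotheses of the claim, because $B$ is open. So $x+X\subset B_{h(x)}$ for some $X\in\mathcal U$. By openness again, each $y\in x+X$ is a site of $\Lambda_L$ that either lies in $B_{-L}$ or has $h(y)<h(x)$.

List the sites of $\Lambda_L\setminus B_{-L}$ in nondecreasing order of $h$. Since $T_x\le1+\max_{y\in x+X}T_y$, induction shows that the $k$-th site has $T_x\le k$. As $0\in\Lambda_L$, we get $T_0\le|\Lambda_L|$.

*Independent trials.* Fix an integer $\ell>\operatorname{diam}B$ and let $J=(2\ell)^d$. A set of diameter less than $2\ell$ contains at most $J$ sites. Hence each $B_s$ contains at most $J$ sites, and $|\Lambda_{j\ell}|\le Jj$ for integers $j\ge1$.

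The sets $B_{-\ell},B_{-2\ell},\dots,B_{-n\ell}$ are disjoint. Under $\nu_\rho$, the events that all their sites are empty are therefore independent, and each has probability at least $\rho^J$. If one of these events occurs, then $T_0\le Jn$. ∎

## 5. Proof of the Theorem

Take $K,C_0,q_0$ from Proposition 3, and let $q\in[q_0,1]$. Both $q$ and $q'$ are at least $\min(q',\frac12)$. By Lemma 4 and translation invariance, there are $\theta\in(0,1]$ and $A<\infty$, depending only on $\mathcal U$ and $q'$, such that
$$
\nu_{\rho}\big((2m)^{\theta T_y}\big)\le A\qquad\text{for }\rho\in\{q,q'\}\text{ and all }y. \tag{4}
$$
The left side of (3) is a probability, so we may raise the right side to the power $\theta$. Using (1), and bounding the supremum by a sum, we get
$$
\mathbb P\big(\eta_t(0)\ne\xi_t(0)\big)\le C_0\,2^{-\theta t/K}\sum_y e^{-\theta|y|/K}\Big((2m)^{\theta T_y(\eta)}+(2m)^{\theta T_y(\xi)}\Big).
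$$

Now draw $(\eta,\xi)$ from $\nu_{q'}\otimes\nu_q$, independently of the clocks and marks. By (4) and translation invariance, every site $x$ satisfies
$$
\mathbb P\big(\eta_t(x)\ne\xi_t(x)\big)\le C_1\,2^{-\theta t/K},\qquad\text{where } C_1=2AC_0\sum_ye^{-\theta|y|/K}<\infty .
$$
Since $\xi_t$ has law $\nu_q$,
$$
\big|\mathbb E_{\nu_{q'}}f(\eta_t)-\nu_q(f)\big|\le2\|f\|_\infty\sum_{x\in S}\mathbb P\big(\eta_t(x)\ne\xi_t(x)\big)\le2C_1|S|\,\|f\|_\infty\,2^{-\theta t/K}.
$$
This is the Theorem, with $C=2C_1$ and $c=\theta(\ln2)/K$. ∎

**Remark (other update families).** Supercriticality was used only to obtain (4). For any $\mathcal U$, let $\tilde q_c$ be the infimum of the $\rho$ for which $T_0$ has an exponential tail under $\nu_\rho$, and suppose $\tilde q_c<1$. Emptying sites cannot increase $T_0$. So (4) holds for each $q'>\tilde q_c$, uniformly in $q\ge(1+\tilde q_c)/2$.

The conclusion of the Theorem therefore holds for all $q'>\tilde q_c$, with $q_0$ replaced by $\max\{q_0,(1+\tilde q_c)/2\}$. This is the convergence theorem of [6], with a threshold independent of $q'$. In [6] the value $\tilde q_c$ is defined through the spectral gap; for the agreement of the two definitions, see [4] and [6, Remark 3.4].
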